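\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,framed,tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\vc}{\vec{c}}
\newcommand{\vp}{\vec{p}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vrho}{\vec{\rho}}
\newcommand{\vtau}{\vec{\tau}}
\newcommand{\vo}{v^\bullet}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\lab}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\out}{out}
\definecolor{vert}{RGB}{85,170,0}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem*{note}{Note}

\title{A short proof of the bijection for nonorientable general maps}
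\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bettinelli's bijection encodes the pointed bipartite maps of any closed surface by well-labeled unicellular mobiles. We give a short self-contained proof of this result, for the same objects and the same mappings. When a map and its mobile are drawn together, the part of the map below a given level and the part of the mobile above it are separated by annuli. In each annulus, the rules defining the two mappings express one and the same condition. The extension to maps that are not bipartite follows.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Distances in large random maps are mostly studied through bijections with labeled trees or, on surfaces other than the sphere, with labeled one-face maps. The prototype is the bijection of Cori and Vauquelin~\cite{CV81} and Schaeffer~\cite{Sch98} for plane quadrangulations. Bouttier, Di~Francesco and Guitter~\cite{BDG04} extended it to arbitrary face degrees, Chapuy, Marcus and Schaeffer~\cite{CMS09} extended it to higher genus, and Chapuy~\cite{Cha09} combined the two. All these constructions refer to a clockwise direction, so they need an oriented surface.

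Chapuy and Do{\l}\k{e}ga~\cite{CD17} lifted this restriction for bipartite quadrangulations by building local orientations recursively. Bettinelli~\cite{Bet22} then treated all face degrees. He uses two families of closed curves, \emph{level loops} on the map and \emph{corner cycles} on the encoding mobile, and orients each family by its own rule. A later bijection of Do{\l}\k{e}ga and Lepoutre~\cite{DL22} also covers pointed bipartite maps, but encodes them by different objects, called blossoming maps.

The only proof of Bettinelli's theorem that we know is the original one. It shows that the mobile has one face by a case analysis on the cycles of a dual graph, and it reconstructs the faces of the map from chains of iterated successors. It then computes the two compositions of the mappings separately, each time matching the level loops with the corner cycles and comparing their orientations. Below, the dual graph and the chains of successors disappear, the matching is made once, and neither composition has to be computed.

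\subsection{First definitions}

\begin{framed}
Throughout, $\cS$ is a compact connected surface without boundary. It need not be orientable.
\end{framed}

A \emph{map} is a finite graph with at least one edge, embedded in~$\cS$ so that all faces are open disks, and taken up to homeomorphism. An \emph{oriented corner}~$\vc$ is a corner together with a sense of rotation around its vertex, that is, a local orientation of~$\cS$. It \emph{points at} the half-edge through which this rotation leaves the corner. Crossing that half-edge leads to the oriented corner~$\sigma(\vc)$, and walking alongside its edge leads to the oriented corner~$\varphi(\vc)$. Both moves carry the local orientation with them.

Every map has a \emph{root}, which is an oriented corner, and the \emph{root edge} is the edge it points at. Moving the root of~$\m$ to the other end and the other side of the root edge gives the \emph{root flipped} map~$\bar\m$. A \emph{pointed map} $(\m,\vo)$ also has a distinguished vertex~$\vo$. When vertices carry labels, a corner takes the label of its vertex.

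The \emph{contours} of a subgraph~$G$ of a map are the boundary circles of a thin neighborhood of~$G$. Each corner at a vertex of~$G$ is swept by exactly one contour. Orienting the corner orients the contour, which is traced by applying~$\varphi$ when the current corner points at an edge of~$G$ and~$\sigma$ otherwise. An orientation of a contour is thus the same thing as an orientation of a thin strip of~$\cS$ around it.

\subsection{Aim of the paper}\label{secaim}

Let~$\cB^\bullet$ be the set of pointed bipartite maps of~$\cS$ and let~$\cU$ be the set of its well-labeled unicellular mobiles (Definition~\ref{defwl}). We prove that the mappings
\[
\Phi:\cB^\bullet\to\cU\times\{+,-\}\qquad\text{and}\qquad\Psi:\cU\times\{+,-\}\to\cB^\bullet
\]
of~\cite{Bet22} are well defined and mutually inverse (Theorem~\ref{main}). We also prove that, when $(\m,\vo)$ corresponds to $((\fu,\lab),\eps)$,
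\begin{enumerate}[label=(\textit{\roman*})]
\item the white vertices of~$\fu$ are the vertices of~$\m$ other than~$\vo$, labeled by their distance to~$\vo$;\label{p1}
\item each face of~$\m$ contains exactly one green vertex of~$\fu$, whose degree is half that of the face;\label{p2}
\item $\fu$ has as many edges as~$\m$;\label{p3}
\item each white corner of~$\fu$ contains exactly one edge of~$\m$ leading closer to~$\vo$.\label{p4}
\end{enumerate}

We work with \emph{overlays}: mobiles in which every white corner is joined, without crossings, to an arbitrary corner whose label is one less. In any overlay, the level loops and the corner cycles are the two boundaries of the same annuli (Lemma~\ref{annuli}). This needs no orientation and no condition on successors. Using these annuli, we single out one class of overlays from which the map can be erased without loss of information, and so can the mobile.

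The objects and constructions of Sections~\ref{secmob}, \ref{secll} and~\ref{secgen} are Bettinelli's. So are the idea of allowing arbitrary orientations of the loops, the fact that loops correspond to cycles, and the fact that the orientation process tours the mobile. Our checks of noncrossing and of the degrees in~\ref{p2} are also close to his. The view of a map as a plane tree glued inside the face of a mobile is due, on orientable surfaces, to Bernardi~\cite{Ber07} and to Bernardi and Chapuy~\cite{BC11}. Our contribution is the decomposition into annuli and the proof built on it. We use no result from these papers. Besides elementary plane topology, we need only Euler's formula and the fact that a compact connected surface with nonempty boundary and Euler characteristic~$1$ is a disk.

\bigskip
Sections~\ref{secmob} and~\ref{secll} define~$\Psi$ and~$\Phi$. Section~\ref{secproof} contains the proof, and Section~\ref{secgen} deduces the case of general maps.

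\section{Well-labeled unicellular mobiles}\label{secmob}

\subsection{Labeled unicellular mobiles}

\begin{defi}[Labeled unicellular mobile]
A \emph{labeled unicellular mobile} $(\fu,\lab)$ consists of a one-face map~$\fu$, properly colored in green and white and rooted at a white vertex, and of an integer labeling~$\lab$ of its white vertices with minimum~$1$.
\end{defi}

We call the edges of~$\fu$ \emph{green}, and write~$n$ for their number and~$L$ for the largest label. Cutting~$\cS$ along~$\fu$ gives a polygon~$D$, which we orient by the root~$\vtau$ of~$\fu$. Its corners are, in order, $a_0,b_0,\dots,a_{n-1},b_{n-1}$, where
\[
a_t=\varphi^{2t}(\vtau)\ \text{ is white}\qquad\text{and}\qquad b_t=\varphi^{2t+1}(\vtau)\ \text{ is green}.
\]

\subsection{Corner cycles and successors}

For $1\le i\le L$, let~$\fu_{>i}$ be obtained from~$\fu$ by deleting the white vertices with label at most~$i$ and their edges. All green vertices are kept.

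\begin{defi}[Corner cycle]
The \emph{corner cycles} at level~$i$ are the contours of~$\fu_{>i}$. The \emph{coherent orientation} of a corner cycle is the one given by~$b_t$, where~$t$ is the smallest index such that the cycle sweeps~$b_t$.
\end{defi}

Using the first corner of either color gives the same orientation, since a cycle through~$a_t$ continues through~$b_t$.

\begin{defi}[Well-labeled unicellular mobile]\label{defwl}
Let~$c$ be a white corner with label $i+1\ge2$. Orient it by the coherent orientation of the level-$i$ cycle through it, and follow~$\partial D$ in this direction up to the first white corner with label at most~$i$. That corner is the \emph{successor} $\suc(c)$, and we write~$I(c)$ for the open arc of~$\partial D$ so covered. The mobile is \emph{well labeled} if $\lab(\suc(c))=\lab(c)-1$ for every such~$c$.
\end{defi}

\subsection{Mapping from mobiles to maps}\label{secpsi}

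Let $(\fu,\lab)\in\cU$. Two arcs $I(c)$ and~$I(d)$ that meet are nested. Indeed, if $\lab(d)>\lab(c)$, then~$I(d)$ contains neither end of~$I(c)$, so $I(d)\subseteq I(c)$. If $\lab(c)=\lab(d)=i+1$, then both lie in one maximal arc free of labels at most~$i$. A single corner cycle runs along this maximal arc and directs it, and $I(c)$ and~$I(d)$ are both final segments of it.

We can therefore draw in~$D$ noncrossing \emph{black} edges, one from each white corner~$c$ with $\lab(c)\ge2$ to $\suc(c)$, parallel to~$I(c)$. No arc~$I(c)$ contains a corner labeled~$1$, so all these corners touch the remaining central region. We place there a vertex~$\vo$ labeled~$0$ and join it to each of them by a black edge. The edge leaving~$c$ thus separates~$I(c)$ from~$\vo$ in~$D$, and this property determines the drawing up to homeomorphism.

Let~$\m$ be the graph formed by the black edges. Its root is the oriented corner, at the root vertex of~$\fu$, that turns in the same sense as~$\vtau$ and points at the black edge leaving~$a_0$. We set
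\[
\Psi((\fu,\lab),-)=(\m,\vo)\qquad\text{and}\qquad\Psi((\fu,\lab),+)=(\bar\m,\vo).
\]

\section{Level loops}\label{secll}

Let $(\m,\vo)\in\cB^\bullet$. We call the edges of~$\m$ \emph{black}.

\subsection{Definition}

Label each vertex by its distance~$\lab$ to~$\vo$, and let~$L$ be the largest label. As~$\m$ is bipartite, every edge joins two consecutive labels. It is \emph{outgoing} at its higher end and \emph{incoming} at its lower end. Every vertex other than~$\vo$ has at least one outgoing edge, and its outgoing edges divide its neighborhood into angles, which we call \emph{gaps}. A gap is thus a sequence of corners separated by incoming edges. For $1\le i\le L$, let~$\m_{\le i}$ be the subgraph induced by the vertices with label at most~$i$.

\begin{defi}[Level loop]
The \emph{level loops} at level~$i$ are the contours of~$\m_{\le i}$. Each gap at a vertex labeled~$i$ is swept by one of them. Once this loop is oriented, the first corner that it meets in the gap is called a \emph{stop}.
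\end{defi}

\begin{note}
Loops or cycles at different levels count as distinct. In~\cite{Bet22}, there is also a level~$0$, while the level-$i$ loops that meet no label~$i$ and the level-$i$ cycles that meet no label $i+1$ are left out. None of these curves affects a stop or a successor, so the mappings are the same.
\end{note}

\subsection{Orienting the level loops}\label{secori}

Assume that the root~$\vrho$ of~$\m$ points at an outgoing edge. For an oriented corner~$\vc$ not at~$\vo$, let $\out(\vc)$ be the first of $\vc,\sigma(\vc),\sigma^2(\vc),\dots$ that points at an outgoing edge. In the following process, an instruction to orient a loop is ignored if the loop is already oriented.

\paragraph{Initialization.}
Let $\ell=\lab(\vrho)$ and $\vp_\ell=\vrho$. For $i=\ell-1,\dots,1$, set $\vp_i=\varphi(\out(\vp_{i+1}))$ and orient by~$\vp_i$ the level-$i$ loop through~$\vp_i$. Then set $\vc=\vrho$.

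\paragraph{Rounds.}
Repeat the following steps until all loops are oriented.
\begin{enumerate}[label=(\arabic*)]
\item Orient by~$\sigma(\vc)$ the loop at level $\lab(\vc)$ through~$\sigma(\vc)$. Let~$\vx$ be the first stop among $\sigma(\vc),\sigma^2(\vc),\dots$, and orient by~$\vx$ all the loops through~$\vx$.\label{r1}
\item Let~$\vy$ be the first stop among $\varphi^{-1}(\vx),\varphi^{-2}(\vx),\dots$\label{r2}
\item Replace~$\vc$ by $\out(\vy)$.\label{r3}
\end{enumerate}

In~\cite{Bet22}, step~\ref{r2} has an extra clause for corners lying on a loop that is not yet oriented. The proof of Lemma~\ref{process} shows that this step never meets such a corner.

\subsection{Mapping from maps to mobiles}\label{secphi}

If the root points at an outgoing edge, set $\eps=-$. Otherwise, set $\eps=+$ and replace~$\m$ by~$\bar\m$.

Given any orientation~$\cO$ of all the level loops, put a green vertex in each face and join it to the stops of this face by noncrossing green edges. Color white the vertices of~$\m$ other than~$\vo$. The green edges and the green and white vertices form an embedded graph~$\fu(\cO)$. We root it at the white corner containing the higher end of the root edge of~$\m$, with the sense of rotation of~$\vrho$. Taking for~$\cO$ the output of the process of Section~\ref{secori}, we set
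\[
\Phi(\m,\vo)=((\fu(\cO),\lab),\eps).
\]

\section{The two mappings are mutually inverse}\label{secproof}

Exactly one of~$\m$ and~$\bar\m$ has its root pointing at an outgoing edge, and~$\eps$ only records which one. We may therefore forget~$\eps$ and assume in this section that all pointed maps are rooted in this way.

\subsection{Overlays and their annuli}

\begin{defi}[Overlay]
An \emph{overlay} consists of a labeled unicellular mobile $(\fu,\lab)$, a vertex~$\vo$ labeled~$0$ inside~$D$, and noncrossing black edges in~$D$, one \emph{leaving} each white corner. The edge leaving~$c$ ends at~$\vo$ if $\lab(c)=1$, and at some white corner labeled $\lab(c)-1$ otherwise.
\end{defi}

Overlays are taken up to homeomorphism. We write~$\m$ for the black graph and root it as in Section~\ref{secpsi}. Note that green edges and outgoing black edges alternate around each white vertex.

\begin{lem}\label{annuli}
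In an overlay, for $1\le i\le L$, every component of $\cS\setminus(\m_{\le i}\cup\fu_{>i})$ is an annulus lying between one contour of~$\fu_{>i}$, its \emph{top}, and one contour of~$\m_{\le i}$, its \emph{bottom}. Moreover, $\m$ is a bipartite map with one green vertex in each face, and the labels are the distances to~$\vo$.
\end{lem}

\begin{proof}
Suppose that~$k$ white corners have label at most~$i$. In the polygon~$D$, the black edges leaving them form a tree~$T$ on these corners and~$\vo$. The corners divide~$\partial D$ into~$k$ arcs, so the connected plane graph $T\cup\partial D$ has $k+1$ vertices, $2k$ edges, and hence~$k$ inner faces. We call these faces the \emph{cells} at level~$i$. As~$T$ has no cycle, each cell is bordered by at least one of the~$k$ arcs, and thus by exactly one.

A cell is therefore a rectangle (Figure~\ref{fig}). Its vertical sides are the first and last green edges of its arc. Its top is the rest of the arc, which lies in~$\fu_{>i}$ and may be a single green corner. Its bottom lies in~$\m_{\le i}$. To recover $\cS\setminus(\m_{\le i}\cup\fu_{>i})$, remove the tops and bottoms and glue the vertical sides in pairs. Each gluing matches green end with green end, so the rectangles close up into annuli of the stated form.

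For $i=L$, each top surrounds an isolated green vertex. Putting this vertex back turns the annulus into a disk, which is a face of~$\m$. Finally, labels change by~$1$ along black edges and every white vertex has an outgoing edge. So~$\m$ is bipartite and the labels are the distances to~$\vo$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
 w/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6.5mm,font=\scriptsize},
 g/.style={circle,draw,fill=vert,inner sep=0pt,minimum size=2.5mm}]
\fill[gray!12] (-.8,0) rectangle (9.8,2.2);
\draw[vert,very thick] (-.8,2.2)--(9.8,2.2);
\draw[very thick] (-.8,0)--(9.8,0);
\foreach \x in {0,5,9} {\draw[vert,very thick] (\x,0)--(\x,2.2);}
\draw (1.25,2.2)--(5,0) (3.75,2.2)--(5,0) (7,2.2)--(9,0);
\draw[dashed] (7,2.2)--(5,0);
\foreach \x in {0,2.5,5,9} {\node[g] at (\x,2.2) {};}
\foreach \x in {1.25,3.75,7} {\node[w] at (\x,2.2) {$i{+}1$};}
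\node[w] at (0,0) {${\le}\,i$};
\foreach \x in {5,9} {\node[w] at (\x,0) {$i$};}
\draw[->] (3,2.8)--node[above]{\small corner cycle}(6,2.8);
\draw[<-] (3,-.6)--node[below]{\small level loop}(6,-.6);
\node[right] at (9.8,2.2) {$\fu_{>i}$};
\node[right] at (9.8,0) {$\m_{\le i}$};
\end{tikzpicture}
\caption{Two consecutive cells of an annulus at level~$i$, without the inner vertices of their bottoms. Each condition of Lemma~\ref{same} says that no black edge takes the dashed position.}
\label{fig}
\end{figure}

The annuli thus match the corner cycles with the level loops. Orienting an annulus, its top or its bottom all amount to the same thing. The top and the bottom then run in opposite directions, as do the two boundaries of any oriented annulus.

\begin{lem}\label{opening}
For every $(\m,\vo)\in\cB^\bullet$ and every orientation~$\cO$ of its level loops, $\m\cup\fu(\cO)$ is an overlay.
\end{lem}

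\begin{proof}
Write $\fu=\fu(\cO)$. Each gap contains one green edge, so each white corner of~$\fu$ contains one outgoing edge. It remains to show that $\cS\setminus\fu$ is a disk.

Distinct green edges end at distinct corners of~$\m$, so from any point of $\cS\setminus\fu$ we can reach a black edge without crossing~$\fu$. Going down this edge, we reach either~$\vo$ or a white corner of~$\fu$, where we find a lower black edge and continue. Hence $\cS\setminus\fu$ is connected.

If~$\m$ has~$V$ vertices, $E$ edges and~$F$ faces, then~$\fu$ has $V-1+F$ vertices and~$E$ edges. The complement of a thin open neighborhood of~$\fu$ is thus a compact connected surface with nonempty boundary and Euler characteristic
\[
(V-E+F)-(V-1+F-E)=1.
\]
It is therefore a disk.
\end{proof}

\subsection{Successors and stops}

\begin{lem}\label{same}
In an overlay, orient each annulus, and so each level loop, by the coherent orientation of its top. The following are equivalent.
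\begin{enumerate}[label=(\textit{\alph*})]
\item The mobile is well labeled and the black edges are those drawn in Section~\ref{secpsi}.\label{ca}
\item The green edges end exactly at the stops.\label{cb}
\end{enumerate}
\end{lem}

\begin{proof}
Draw each annulus with its top running to the right, and so its bottom running to the left. A gap labeled~$i$ contains one green edge, which splits it into the lower right angle of a level-$i$ cell and the lower left angle of the next cell. Hence the black edge leaving a corner~$c$ labeled $i+1$ crosses a level-$i$ cell from its top to one of its two lower angles.

The arc~$I(c)$ follows the top of this cell to the right and then its right side. So~\ref{ca} says that all these black edges, at all levels, end in lower right angles. The level loop enters each gap from the right. So~\ref{cb} says that no gap has an incoming edge to the right of its green edge, that is, in a lower left angle. These two conditions are the same.
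\end{proof}

We call an overlay \emph{coherent} if it satisfies these conditions.

\subsection{The orientation process}

Fix $(\m,\vo)\in\cB^\bullet$. For an orientation~$\cO$ of its level loops, let~$\cO^*$ be the orientation that they receive, as in Lemma~\ref{same}, from the corner cycles of the overlay $\m\cup\fu(\cO)$.

\begin{lem}\label{process}
The process of Section~\ref{secori} terminates, and its output is the only orientation~$\cO$ such that $\cO^*=\cO$.
\end{lem}

\begin{proof}
Say that the process makes a \emph{choice} each time it orients a new loop. We will show the following.
\begin{itemize}
\item[$(*)$] \emph{If the first $k\ge0$ choices agree with~$\cO$ and leave some loop unoriented, then the process makes one more choice, and this choice agrees with~$\cO^*$.}
\end{itemize}
This suffices. Some~$\cO$ always agrees with the choices made so far, so the process goes on until all loops are oriented. Applying~$(*)$ to its output~$\cO$, for every~$k$, gives $\cO^*=\cO$. Conversely, if $\cO^*=\cO$, then~$\cO$ agrees with every choice by induction on~$k$.

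To prove~$(*)$, we follow the process in the overlay $\m\cup\fu(\cO)$, from its start up to its next choice. Until then, all the stops it sees are stops of~$\cO$. Let~$s_t$ be the level-$L$ cell containing~$b_t$, with the orientation of~$D$. It is bounded by the green edges $a_tb_t$ and $b_ta_{t+1}$ and by a black path. Let~$A_i(t)$ be the level-$i$ annulus containing~$s_t$. Its top is the level-$i$ cycle through~$b_t$, and a level-$i$ loop that enters~$s_t$ is its bottom. By definition, $\cO^*$ orients each annulus like the first~$s_t$ that it contains.

\medskip
\noindent\textbf{Initialization.}
Consider the walk from~$\vrho$ until it enters~$\vp_i$. It starts in~$a_0$, alongside the root edge, with the orientation of~$D$. It turns only around vertices with labels $j>i$, so it does not cross~$\m_{\le i}$. At such a vertex, it enters a gap just after an incoming edge and moves in the direction chosen for the level-$j$ loop. The stop of this gap is then behind it, so it crosses no green edge either. The walk thus stays in the level-$i$ cell containing~$a_0$, which also contains~$s_0$. Hence the choice made at~$\vp_i$ orients~$A_i(0)$ like~$s_0$, as~$\cO^*$ does.

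\medskip
\noindent\textbf{Rounds.}
Number the rounds from~$0$. We show by induction that, when round~$t$ starts, $\vc$ points at the black edge leaving~$a_t$ and turns in the same sense as~$a_t$, and all the~$A_i(t')$ with $t'<t$ are oriented. This holds for $t=0$. Assume that it holds for~$t$.

The annuli~$A_i(t)$ with $i<\lab(a_t)$ are already oriented. For $t=0$, the initialization did it. For $t\ge1$, a contour of~$\fu_{>i}$ sweeps $b_{t-1}$, $a_t$ and~$b_t$ in succession, so $A_i(t)=A_i(t-1)$.

The gap that starts at~$\sigma(\vc)$ contains the green edge~$a_tb_t$, and turning up to this edge brings us into~$s_t$ without leaving~$D$. So, in step~\ref{r1}, $\vx$ is the corner containing this edge, and the instructions are to orient the~$A_i(t)$ with $i\ge\lab(a_t)$ like~$s_t$. If one of these annuli was not yet oriented, then it contains no earlier~$s_{t'}$, and the choice agrees with~$\cO^*$.

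All the~$A_i(t)$ are now oriented, and hence so are all the loops through corners that meet~$s_t$. Step~\ref{r2} therefore follows the black path of~$s_t$ and halts at its other end, where the green edge $b_ta_{t+1}$ is attached. Step~\ref{r3} turns inside~$a_{t+1}$ up to the black edge leaving it. The walk has stayed in~$D$, so it still carries the orientation of~$D$. This completes the induction.

After~$n$ rounds, every annulus would be oriented. The next choice must therefore occur by then, which proves~$(*)$.
\end{proof}

\subsection{Conclusion}

\begin{thm}[Bettinelli]\label{main}
The mappings $\Phi:\cB^\bullet\to\cU\times\{+,-\}$ and $\Psi:\cU\times\{+,-\}\to\cB^\bullet$ are well-defined, mutually inverse bijections. They satisfy properties \ref{p1}--\ref{p4} of Section~\ref{secaim}.
\end{thm}

\begin{proof}
By condition~\ref{ca}, erasing~$\vo$ and the black edges is a bijection from coherent overlays to~$\cU$. Its inverse is the drawing of Section~\ref{secpsi}.

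By condition~\ref{cb} and Lemmas~\ref{annuli} and~\ref{opening}, the coherent overlays with black graph $(\m,\vo)$ are the overlays $\m\cup\fu(\cO)$ with $\cO^*=\cO$. By Lemma~\ref{process}, there is exactly one. So erasing the green vertices and edges is a bijection from coherent overlays to pointed bipartite maps, rooted as agreed. Its inverse is the drawing of Section~\ref{secphi}.

Each of~$\Phi$ and~$\Psi$ is one of these drawings followed by the other erasure, so they are mutually inverse.

Properties~\ref{p3} and~\ref{p4} hold in every overlay by definition. Lemma~\ref{annuli} gives~\ref{p1} and~\ref{p2}, except for the degrees. For these, fix a face and direct each of its edge sides with labels $i-1$ and~$i$ like the level-$i$ loop running along it. The stops of the face correspond one-to-one to the sides directed upward, of which they are the endpoints. For each~$i$, these sides with labels $i-1$ and~$i$ come in pairs, each pair flanking a maximal stretch of labels less than~$i$ along the face. A single loop goes down one side of the pair, along the stretch, and up the other side. So exactly half of the sides are directed upward.
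\end{proof}

By~\ref{p2}, the bijection restricts to maps with prescribed face degrees $2\alpha_1,\dots,2\alpha_r$ and mobiles with prescribed green degrees $\alpha_1,\dots,\alpha_r$.

\section{General maps}\label{secgen}

For completeness, we include the reduction of~\cite{Bet22} from general maps to bipartite ones. In a pointed map, call an edge \emph{equilabeled} if its two ends are at the same distance from~$\vo$, and subdivide each such edge by a \emph{marked} vertex. Neither this operation nor its reverse changes the distance from an unmarked vertex to~$\vo$. Pointed maps are thereby identified with pointed bipartite maps carrying a set of marked vertices, none of which is the root vertex, and each of which has exactly two edges, both outgoing.

In a coherent overlay, a white vertex has exactly two black edges, both outgoing, if and only if it has degree~$2$ in the mobile and neither of its corners is a successor. A \emph{well-labeled generalized unicellular mobile} is an element of~$\cU$ in which some white vertices of this kind are marked. Each marked vertex, together with its two green edges, is regarded as a single \emph{flagged edge} bearing its label. The mobile is \emph{edge-rooted} if its root vertex is marked. The \emph{generalized degree} of a green vertex counts~$1$ for each ordinary edge and~$1/2$ for each end of a flagged edge.

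\begin{thm}[Bettinelli]
Subdivision followed by~$\Phi$ is a bijection from the pointed maps of~$\cS$ to the pairs made of a well-labeled generalized unicellular mobile and a sign, the sign being~$+$ if the mobile is edge-rooted. The mobile is edge-rooted exactly when the root edge of the map is equilabeled. Properties \ref{p1}--\ref{p3} hold, with generalized degrees in~\ref{p2}.
\end{thm}

\begin{proof}
Apply Theorem~\ref{main} and carry the marks along. If $\eps=-$, the map and the mobile have the same root vertex. If $\eps=+$, the root vertex of the map has an incoming edge, so it cannot be marked. The only pairs excluded are thus the edge-rooted ones with sign~$-$. The root edge was equilabeled exactly when, after subdivision, its higher end is marked, and this end is the root vertex of the mobile.

Property~\ref{p1} is unchanged. Both corners at a marked vertex are stops. So a face with~$k$ such corners, whose green vertex has degree~$p$, had degree $2p-k$ before subdivision, which is twice the generalized degree. Finally, suppressing a marked vertex removes one edge from the map and one from the mobile.
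\end{proof}

\end{document}
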